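\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conn}{Conn}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hof}{hof}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

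\begin{document}
\begin{center}\LARGE{The optimal range of the equivariant\\ Blakers-Massey Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. We estimate how cartesian a cube of spaces indexed by a finite $G$-set $J$ is, knowing only how cocartesian its faces are. Our range involves the cohomology of the intervals in a lattice of subgroups of $G$. Unlike the range of Dotto, it does not depend on the connectivity of the vertices. We prove it for the cubes whose maps preserve the fundamental groupoids of the fixed points, and for arbitrary cubes as soon as it is at least $3|J|$. For all other cubes we prove it up to an error smaller than $|J|$. We show that the range is attained for every $G$, every $J$ and all positive estimates on the faces. As an application we obtain a range for cubes of equivariant configuration spaces which grows linearly with the number of free orbits.
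\end{quote}

\section*{Introduction}

The Blakers-Massey Theorem for cubes, in the form of Goodwillie \cite[2.5]{calcII}, turns estimates on homotopy colimits into estimates on homotopy limits. It underlies the convergence results of functor calculus. For squares of $G$-spaces an equivariant version goes back to Hauschild \cite{Hau}, and an isovariant version for cubes was proved by Klang and Yeakel \cite{KY}. In these results the group does not move the coordinates of the cube. When it does, as in the theory of equivariant excision of \cite{DM}, the only estimate that we know of is Dotto's \cite[2.1.3]{Dot}. The present paper is concerned with the best possible estimate in this situation.

Let $G$ be a discrete group and $J$ a non-empty finite $G$-set. A $J$-cube $X$ is a diagram of spaces on the poset $\cP(J)$ of subsets of $J$, with compatible maps $g\colon X_U\to X_{gU}$. We want to know the connectivity of
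\[\phi^H\colon X_\emptyset^H\longrightarrow\big(\holim_{\cP_0(J)}X\big)^H\]
for $H\leq G$, where $\cP_0(J)$ consists of the non-empty subsets. Suppose that for every subgroup $L$ and every non-empty $L$-invariant subset $T$ the face $X|_{\cP(T)}$ is $\nu^T(L)$-cocartesian on $L$-fixed points, where $\nu^T(L)$ is non-decreasing in $T$. We write
\[\kappa_L(U)=\min_{\{T_\alpha\}}\sum_\alpha\nu^{T_\alpha}(L)\]
for the minimum over the partitions of $U$ into non-empty $L$-invariant subsets. Dotto shows that the connectivity of $\phi^H$ is at least
\begin{equation}\label{dotto}
\min\Big\{\kappa_H(J)+1-|J/H|\ ,\ \min_{\emptyset\neq U\subset J}\min_{L\in\Eff_H(U)}\big\{\conn X^L_U-|U/L|+1\big\}\Big\}
\end{equation}
where $\Eff_H(U)$ is a certain set of proper subgroups of $H$. The second term depends on the connectivity of the vertices themselves. It can be negative for a constant cube, and it tends to decrease when $J$ grows.

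We replace this term by one which depends only on the numbers $\nu^T(L)$. Let $\cL_H$ be the lattice of isotropy groups of the action of $H$ on the simplex spanned by $J$. If $J$ contains a free orbit, this is the lattice of all subgroups of $H$. For $L<K$ in $\cL_H$ let $h(L,K)-2$ be the top degree of the reduced integral cohomology of the open interval $(L,K)$. Thus $h(L,K)=1$ if the interval is empty, and $h(L,K)=-\infty$ if it is acyclic. We set $h(L,L)=0$ and
\begin{equation}\label{range}
\nu(H)=\min_{\substack{L\leq K\\ \text{in }\cL_H}}\ \min_{\substack{U\in\cP(J)^L\\ KU=J}}\big\{\kappa_L(U)+1-|J/K|-h(L,K)\big\}
\end{equation}
The term $L=K=H$ is the first term of (\ref{dotto}). The following is proved in \S\ref{secBM}.

\begin{theorem*}[Equivariant Blakers-Massey]
The map $\phi^H$ is $\nu(H)$-connected, provided that one of the following holds.
\begin{enumerate}[label=\roman*)]
\item The maps $X^L_\emptyset\to X^L_U$ induce equivalences of fundamental groupoids. This is the case if all $\nu^T(L)\geq2$, or if all the $X_U^L$ are simply connected.
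\item The numbers $\nu^T(L)-|T/L|$ are non-negative and non-decreasing in $T$.
\item $\nu(H)\geq3|J|$.
\end{enumerate}
For every cube, the conclusion holds with $|U/L|$ in place of $|J/K|$ in (\ref{range}).
\end{theorem*}

The last modification lowers the range by less than $|J|$. Theorem \ref{BM} is more precise: it treats each subgroup $L$ separately and allows one to use the connectivity of the vertices whenever this is better, so that it contains (\ref{dotto}). In \S\ref{secsharp} we show that (\ref{range}) cannot be improved.

\begin{theorem*}[Optimality]
For every $G$, every $J$ and all estimates $\nu^T(L)\geq1$ there is a $J$-cube with simply connected fixed points which satisfies these estimates, and for which $\phi^H$ is exactly $\nu(H)$-connected whenever $\nu(H)\geq-1$. If $\nu(H)<-1$ this map is not $0$-connected.
\end{theorem*}

The topology of the subgroup lattice is therefore an essential part of the answer. The same estimates give the range $2n-2$ for $\Z/4$ and $n-2$ for $\Z/2\times\Z/2$ in Example \ref{order4}. We have not been able to decide whether (\ref{range}) holds when conditions i), ii) and iii) all fail.

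Our application, in \S\ref{secconf}, is to the cube of configuration spaces studied in \cite[\S2.3]{Dot}. The range obtained there is bounded by the connectivity of the manifold. Ours is not, and for free orbits it reads as follows.

\begin{cor*}
Let a finite group $G$ act smoothly on a manifold $M$ of dimension $m\geq2$, and let $J$ consist of $n$ free orbits. The cube $\conf(J_+\backslash(-),M)$ is
\[\min_{K\leq G}\big\{(m-2)\,n\,[G:K]+1-h(1,K)\big\}\ \geq\ (m-2)n+1-\log_2|G|\]
cartesian on $G$-fixed points.
\end{cor*}

The proof filters the homotopy limit by isotropy groups. The first step of this filtration is the restriction map used in \cite{Dot}. The other steps are governed by arrangements of fixed subspaces, whose cohomology we compute in the manner of Goresky-MacPherson \cite{GM} and Ziegler-\v{Z}ivaljevi\'c \cite{ZZ}. The main difficulty is that the resulting decomposition is not compatible with the freeness of the action of the Weyl groups. Conditions i), ii) and iii) correspond to three different ways around it.

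\tableofcontents

\section{Preliminaries on equivariant cubes}

\subsection{Equivariant cubes and their faces}

A map is $k$-connected if its homotopy fibers are $(k-1)$-connected, and a spectrum is $k$-connected if its homotopy groups vanish in degrees $\leq k$. A cube is $k$-cartesian if the map from its initial vertex to the homotopy limit of the other vertices is $k$-connected, and dually for $k$-cocartesian. We use the homotopy limits and colimits of $G$-diagrams of \cite[\S1.1]{Dot}. References to \cite{Dot} follow the numbering of its first arXiv version.

An $L$-subset of $J$ is an $L$-invariant subset. The fixed points of a $J$-cube $X$ form an ordinary cube $X^L$ on $\cP(J)^L\cong\cP(J/L)$.

\begin{defn}
A system of estimates consists of numbers $\nu^T(L)\in\Z\cup\{\infty\}$, for $L\leq G$ and non-empty $L$-subsets $T\subset J$, such that $\nu^{gT}(gLg^{-1})=\nu^T(L)$, and $\nu^T(L)\leq\nu^{T'}(L)$ for $T\subset T'$. A $J$-cube $X$ satisfies these estimates if each face $X^L|_{\cP(T)^L}$ is $\nu^T(L)$-cocartesian.
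\end{defn}

Fixed points commute with homotopy colimits \cite[1.2.1]{Dot}, so this is the hypothesis of \cite[2.1.3]{Dot}. If all $\nu^T(L)\geq0$, then
\begin{equation}\label{cover}
\textstyle\sum_i\nu^{T_i}(L)\geq\kappa_L\big(\bigcup_iT_i\big)
\end{equation}
even when the $T_i$ overlap, as one sees by shrinking them to a partition.

Goodwillie's Theorem \cite[2.5]{calcII} states that an ordinary $S$-cube whose initial $T$-faces are $k(T)$-cocartesian, for a non-decreasing function $k$, is $\big(\min\sum_\alpha k(T_\alpha)+1-|S|\big)$-cartesian. The minimum runs over the partitions of $S$. We apply it to two families of subcubes.

\begin{lemma}\label{faces}
Let $X$ satisfy a system of estimates, and let $Y=X^L$.
\begin{enumerate}[label=\alph*)]
\item For an $L$-subset $U\neq\emptyset$, the face of $Y$ on the subsets containing $J\backslash U$ is $(\kappa_L(U)+1-|U/L|)$-cartesian.
\item For $K\geq L$, the restriction of $Y$ to $\cP(J)^K$ is $(\min_{KU=J}\kappa_L(U)+1-|J/K|)$-cartesian.
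\end{enumerate}
\end{lemma}

\begin{proof}
By inductive CW-approximation we may assume that $Y$ is a cube of subcomplexes, where for $T\neq\emptyset$ the space $Y_T$ is obtained from the union of the preceding vertices by attaching cells of dimension $>\nu^T(L)$. We say that these cells are attached at $T$.

In the cube of a), the cells attached at $T\subset U$ are the cells of $Y$ attached at the sets $T'$ with $T'\cap U=T$. They have dimension $>\nu^T(L)$, and Goodwillie's Theorem applies. In the cube of b), the cells attached at a $K$-subset $T$ are the cells of $Y$ attached at the sets $T'$ with $KT'=T$. Goodwillie's Theorem applies with the non-decreasing function $k(T)=\min_{KT'=T}\nu^{T'}(L)$.
\end{proof}

\subsection{Equivariant homotopy limits and isotropy groups}\label{seciso}

Let $\Delta$ be the simplex spanned by $J$, triangulated by its barycentric subdivision, and let $\Delta(U)$ be the face spanned by $U$. Since $\Delta(U)$ is the classifying space of $\cP_0(J)/U$, a point of $\holim_{\cP_0(J)}X$ is a compatible family of maps $\Delta(U)\to X_U$.

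Fix $H\leq G$, and let $\cL_H$ be the finite poset of the isotropy groups $H_t$ for $t\in\Delta$. Its largest element is $H$. The subcomplex $\Delta^K$ is the simplex spanned by the barycenters of the $K$-orbits. Its dimension $|J/K|-1$ is a strictly decreasing function of $K\in\cL_H$.

Fix also $L\in\cL_H$. From now on $K$ ranges over the elements of $\cL_H$ containing $L$, and $T,U,V$ denote $L$-subsets of $J$. Let $\Delta^{>L}=\bigcup_{K>L}\Delta^K$, and let $W=N_H(L)/L$, a finite group. Define a pointed $W$-diagram on $\cP(J)^L$ by
\[\Lambda_V=\big(\Delta^L\cap\Delta(V)\big)\big/\big(\Delta^{>L}\cap\Delta(V)\big)\]
where collapsing the empty set adds a basepoint. For a pointed $W$-diagram $Y$ on $\cP(J)^L$ we set
\[\Gamma(Y)=\Hom_\ast(\Lambda,Y)\qquad\qquad\Gamma_W(Y)=\Hom_\ast(\Lambda,Y)^W\]
The cells of $\Lambda$ are the simplices with isotropy group exactly $L$. They are permuted freely by $W$, and each one appears at a least index $V$, the support of its interior points. Hence $\Lambda$ is a finite cell complex, of dimension $<|J|$, in the projective model structure of pointed diagrams on $W\ltimes\cP(J)^L$. It follows that $\Gamma_W(Y)\simeq\Gamma(Y)^{hW}$ is a derived mapping space. In particular $\Gamma_W$ preserves pointwise equivalences and homotopy limits, and it lowers the pointwise connectivity of a map by less than $|J|$. It is also defined on diagrams of spectra, where it commutes with $\Omega^\infty$.

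A point $x\in X_\emptyset^H$ makes $X^L$ into a pointed $W$-diagram.

\begin{prop}\label{filtration}
Let $k\geq0$. Suppose that the ordinary cube $X^H$ is $k$-cartesian, and that $\Gamma_W(X^L)$ is $k$-connected for every $L\neq H$ in $\cL_H$ and every basepoint $x\in X^H_\emptyset$. Then $\phi^H$ is $k$-connected.
\end{prop}

\begin{proof}
For an $H$-subcomplex $A\subset\Delta$ let $S(A)$ be the space of compatible $H$-equivariant families $A\cap\Delta(U)\to X_U$. Suppose that we add to $A$ the orbit of a $q$-simplex whose interior points have support $V$ and isotropy group $L$. The restriction map on $S(-)$ is then a pullback of the fibration $\map(D^q,X_V^L)\to\map(S^{q-1},X_V^L)$.

List representatives $H=L_0,L_1,\dots,L_s$ of the conjugacy classes in $\cL_H$ by non-decreasing index, and let $A_i=\bigcup_{j\leq i}H\cdot\Delta^{L_j}$. We obtain a tower of fibrations
\begin{equation}\label{tower}
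\big(\holim_{\cP_0(J)}X\big)^H=S(A_s)\longrightarrow\dots\longrightarrow S(A_0)=\holim_{\cP_0(J)^H}X^H
\end{equation}
For $L=L_i$ we have $A_{i-1}\cap\Delta^L=\Delta^{>L}$. An equivariant extension from $A_{i-1}$ to $A_i$ is the same as a $W$-equivariant extension from $\Delta^{>L}$ to $\Delta^L$ with values in $X^L$. Thus the fiber of $S(A_i)\to S(A_{i-1})$ over the constant family at $x$ is $\Gamma_W(X^L)$.

Suppose inductively that $X^H_\emptyset\to S(A_{i-1})$ is $k$-connected. Every component of $S(A_{i-1})$ then contains a constant family, so $S(A_i)\to S(A_{i-1})$ is $(k+1)$-connected. Therefore $X_\emptyset^H\to S(A_i)$ is $k$-connected.
\end{proof}

\subsection{The cohomology of the strata}

For a finite pointed complex $Q$, let $\cd Q$ be the largest $q$ with $\widetilde H^q(Q;\Z)\neq0$, or $-\infty$ if there is none. Define
\[\Theta(L,L)=S^0\qquad\qquad\Theta(L,K)=\Sigma\big(|(L,K]|/|(L,K)|\big)\quad\text{for }L<K\]
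so that $h(L,K)=\cd\Theta(L,K)$. This is at most the length of the longest chain from $L$ to $K$. If $h(L,K)=-\infty$ then $\Theta(L,K)$ is an acyclic suspension, and hence contractible. Terms with $h(L,K)=-\infty$ count as $+\infty$ in all of our ranges.

For a pointed space or spectrum $E$, let $E\langle U\rangle$ be the cube with value $E$ on the subsets which contain $U$, and trivial elsewhere. Then
\begin{equation}\label{atom}
\Gamma(E\langle U\rangle)=\map_\ast(Q_U,E)\qquad\text{where}\qquad Q_U=\Lambda_J\Big/\bigcup_{V\not\supset U}\Lambda_V
\end{equation}
The stabilizer $W_U$ acts freely on $Q_U$ away from the basepoint. We write
\[d_L(U)=\max_{KU=J}\big\{|J/K|+h(L,K)\big\}\]

\begin{prop}\label{cohom}
\begin{enumerate}[label=\alph*)]
\item If $U\neq\emptyset$, then $\cd Q_U=d_L(U)-1$.
\item If $L\neq H$, then $Q_\emptyset=\Lambda_J$ is contractible, and
\[\cd\Lambda_V\leq\max_{K(J\backslash V)=J}h(L,K)-1\]
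\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be a union of faces of $\Delta$, let $P_K=\Delta^K/(\Delta^K\cap B)$, and let $Q=P_L/\bigcup_{K>L}P_K$. The groups $K>L$ which fix a given $t\in\Delta^{>L}$ form a poset with a largest element $H_t$. Hence the union is a homotopy colimit, and the reduced chain complex of $Q$ is the mapping cone of
\[\hocolim_{K>L}\widetilde C_\ast(P_K)\longrightarrow\widetilde C_\ast(P_L)\]
This cone is an exact functor of the diagram $K\mapsto\widetilde C_\ast(P_K)$. It sends the diagram with value $C$ at $K$ and zero elsewhere to $\widetilde C_\ast(\Theta(L,K))\otimes C$, up to quasi-isomorphism.

For a) take $B=\bigcup_{u\in U}\Delta(J\backslash u)$, so that $Q=Q_U$. Now $\Delta^K\cap B$ is the union of the facets of $\Delta^K$ opposite to the $K$-orbits that meet $U$. Thus $P_K$ is a sphere of dimension $|J/K|-1$ if $KU=J$, and it is contractible otherwise. When $KU=J$, the cochain dual to a top simplex of $P_K$ generates its cohomology. It vanishes on $P_{K'}$ for $K'>K$, because $P_{K'}$ has smaller dimension. It therefore defines a map from our diagram to the diagram with value $\Z[|J/K|-1]$ at $K$ and zero elsewhere. The sum of these maps is a pointwise quasi-isomorphism. It follows that
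\[\widetilde H^q(Q_U)\cong\bigoplus_{KU=J}\widetilde H^{q-|J/K|+1}\big(\Theta(L,K)\big)\]
which proves a).

If $L\neq H$, both $\Delta^L$ and $\Delta^{>L}$ are star-shaped about the barycenter of $\Delta$, so $\Lambda_J$ is contractible. Take $B=\Delta(V)$. Then $Q=\Lambda_J/\Lambda_V\simeq\Sigma\Lambda_V$. The space $P_K$ is equivalent to $S^0$ if $K(J\backslash V)=J$, and it is contractible otherwise. Filtering the diagram one object at a time gives b).
\end{proof}

\section{The equivariant Blakers-Massey Theorem and applications}

\subsection{The equivariant Blakers-Massey Theorem}\label{secBM}

Given a system of estimates and $L\in\cL_H$, define
\begin{align*}
b_H(L)&=\min_{K,U}\big\{\kappa_L(U)+1-|J/K|-h(L,K)\big\}=\min_{U\neq\emptyset}\big\{\kappa_L(U)+1-d_L(U)\big\}\\
b^\flat_H(L)&=\min_{K,U}\big\{\kappa_L(U)+1-|U/L|-h(L,K)\big\}
\end{align*}
where the pairs $(K,U)$ satisfy $KU=J$. The range (\ref{range}) is $\nu(H)=\min_Lb_H(L)$. Since $|J/K|\leq|U/L|\leq|J|$ we have
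\[b_H(L)-|J|+1\leq b_H^\flat(L)\leq b_H(L)\]
For a $J$-cube $X$ we also let $a_H(L)$ be the minimum of $\conn X_V^L-|V/L|+1$ over the supports $V$ of the points of $\Delta$ with isotropy group exactly $L$.

\begin{theorem}\label{BM}
Let $X$ be a $J$-cube which satisfies a system of estimates, and let $H\leq G$. Then $\phi^H$ is $\min_{L\in\cL_H}\beta(L)$-connected, where $\beta$ is defined as follows. We set $\beta(H)=b_H(H)=\kappa_H(J)+1-|J/H|$. For $L\neq H$ we set $\beta(L)=\max\{a_H(L),b_H(L)\}$ if one of the conditions
\begin{enumerate}[label=\roman*)]
\item the maps $X_\emptyset^L\to X_U^L$ induce equivalences of fundamental groupoids,
\item $\nu^T(L)-|T/L|$ is non-negative and non-decreasing in $T$,
\item $b_H(L)\geq3|J|$,
\end{enumerate}
holds, and $\beta(L)=\max\{a_H(L),b^\flat_H(L)\}$ otherwise.
\end{theorem}

\begin{rem}
The set $\Eff_H(V)$ of \cite{Dot} consists of all the subgroups of $H_V$ if $H_V\neq H$, and of the $L\leq H$ with $V/L\neq V/H$ if $H_V=H$. If a point with support $V$ has isotropy group $L\neq H$, then $L$ lies in $\Eff_H(V)$. Hence $a_H(L)$ is at least the second term of (\ref{dotto}), and Theorem \ref{BM} implies \cite[2.1.3]{Dot}. Ignoring the numbers $a_H(L)$ gives the statement of the introduction.
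\end{rem}

In the next three lemmas $X$ is as in the theorem, $L\neq H$, and $Y=X^L$ is pointed by some $x\in X_\emptyset^H$. We repeatedly use that in a finite tower of fibrations of pointed spaces ending in a point, if the fibers over the basepoints are $k$-connected then so is the top space.

\begin{lemma}\label{flat}
The spaces $\Gamma_W(Y)$ and $\Gamma(Y)$ are $b^\flat_H(L)$-connected.
\end{lemma}

\begin{proof}
We treat $\Gamma_W$. The proof for $\Gamma$ is the same, with the trivial group in place of $W$. Let $0\leq k\leq b_H^\flat(L)$. Let $Y^{[m]}$ be the homotopy right Kan extension of the restriction of $Y$ to the subsets with at least $m$ orbits. These diagrams form a finite tower from $Y^{[0]}\simeq Y$ to a point.

Let $F_V$ be the total homotopy fiber of the face of $Y$ on the subsets containing $V$. The homotopy fiber of $Y^{[m]}\to Y^{[m+1]}$ is right Kan extended from the subsets with at least $m$ orbits. Its value is $F_V$ if $|V/L|=m$, and it is trivial if $|V/L|>m$. By adjunction $\Gamma_W$ sends it to the product of the spaces
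\[M_V=\map_\ast(\Lambda_V,F_V)^{W_V}\]
over the $W$-orbits of subsets with $|V/L|=m$. We show that each $M_V$ is $k$-connected.

Since $\Lambda_\emptyset$ and $\Lambda_J$ are contractible we may assume $\emptyset\neq V\neq J$. Then $\Lambda_V$ is equivalent to the unreduced suspension of $A=\Delta^{>L}\cap\Delta(V)$. Let $e=\cd\Lambda_V$. If $e=-\infty$, then $\Lambda_V$ is contractible and so is $M_V$.

Otherwise let $U=J\backslash V$. By \ref{cohom} there is a $K$ with $KU=J$ and $e\leq h(L,K)-1$. By \ref{faces} the connectivity of $F_V$ is at least
\[\kappa_L(U)-|U/L|\geq k-1+h(L,K)\geq k+e\]
If $e\geq1$ we conclude by Lemma \ref{obstruction}. If $e=0$, then $A$ is empty. In this case $W_V$ acts freely on a simplex, so it is trivial, and $M_V\simeq F_V$.
\end{proof}

The next lemma uses the Goodwillie tower of the identity, see \cite[\S\S1--3]{calcIII} and \cite{Joh}. This is a tower of homotopy functors $P_n$ on pointed spaces, with $P_0\simeq\ast$. If $Z$ is simply connected, the connectivity of the natural map $Z\to P_nZ$ tends to infinity with $n$. The homotopy fiber of $P_nZ\to P_{n-1}Z$ is naturally equivalent to $\Omega^\infty D_nZ$, where
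\[D_nZ=\big(\partial_n\wedge Z^{\wedge n}\big)_{h\Sigma_n}\]
and the underlying spectrum of $\partial_n$ is a wedge of copies of $S^{1-n}$.

\begin{lemma}\label{nilp}
Under condition i), the space $\Gamma_W(Y)$ is $b_H(L)$-connected.
\end{lemma}

\begin{proof}
Map $Y$ to the constant cube on the first Postnikov section of $Y_J$. The functor $\Gamma_W$ sends a constant cube to a contractible space, because $\Lambda_J$ is contractible. We may therefore replace $Y$ by the homotopy fiber of this map. This fiber satisfies the same estimates, since homotopy colimits and connectivity are stable under homotopy base change. By i) its vertices are simply connected. It is now enough to show that $\Gamma_W(D_nY)$ is $b_H(L)$-connected for every $n\geq1$.

For a cube of spectra $E$ let $\tcof_UE$ be the total cofiber of its restriction to $\cP(U)^L$. The homotopy left Kan extensions from the subsets with at most $m$ orbits define a natural finite filtration of $E$, with quotients
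\begin{equation}\label{skeleta}
\bigvee_{|U/L|=m}(\tcof_UE)\langle U\rangle
\end{equation}
By (\ref{atom}), $\Gamma_W(E)$ is thus an iterated extension of the spectra $\map(Q_U,\tcof_UE)^{hW_U}$. The one with $U=\emptyset$ vanishes. In view of \ref{cohom} and \ref{obstruction}, it suffices to prove that $\tcof_U(D_nY)$ is $\kappa_L(U)$-connected for $U\neq\emptyset$.

The spectrum $E_T=\tcof_T\Sigma^\infty Y$ is connected, and for $T\neq\emptyset$ it is $\nu^T(L)$-connected. Smashing the filtrations (\ref{skeleta}) gives a filtration of $\Sigma^\infty Y^{\wedge n}$ whose quotients are wedges of the cubes
\[\big(E_{T_1}\wedge\dots\wedge E_{T_n}\big)\langle T_1\cup\dots\cup T_n\rangle\]
The exact functor $\tcof_U$ annihilates such a cube unless $\bigcup_iT_i=U$, in which case it returns the smash product. By (\ref{cover}), applied to the estimates $\max\{\nu^T(L),0\}$, this smash product has no homotopy below degree $\kappa_L(U)+n$. Smashing with $\partial_n$ lowers this degree by $n-1$. Homotopy orbits commute with $\tcof_U$ and preserve connectivity. Hence $\tcof_U(D_nY)$ has no homotopy below degree $\kappa_L(U)+1$.
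\end{proof}

\begin{lemma}\label{stable}
Under condition iii), the space $\Gamma_W(Y)$ is $b_H(L)$-connected.
\end{lemma}

\begin{proof}
Let $3|J|\leq k\leq b_H(L)$. We first show that $Z=\Gamma(Y)$ is $k$-connected. It is connected by \ref{flat}. For a covariant diagram of pointed spaces $F$ on the interval $[L,H]$, write
\[\mathrm{T}(F)=\hof\big(F_L\to\holim_{K>L}F_K\big)\]
Let $Z_K=\holim_{\cP_0(J)^K}Y$. This is the space of compatible families $\Delta^K\cap\Delta(V)\to Y_V$. As in the proof of \ref{cohom}, each $\Delta^{>L}\cap\Delta(V)$ is the homotopy colimit of the $\Delta^K\cap\Delta(V)$. Hence $Z\simeq\mathrm{T}(Z_\bullet)$. The functor $\mathrm{T}$ sends constant diagrams to contractible spaces, since $(L,H]$ has a largest element. Therefore
\[\Omega Z\simeq\mathrm{T}(F)\qquad\text{for}\qquad F_K=\hof(Y_\emptyset\to Z_K)\]
Replacing the values of $F$ by points, one at a time and starting from the top, gives a tower under $\mathrm{T}(F)$ with fibers $\map_\ast(\Theta(L,K),F_K)$. Such a fiber is contractible if $h(L,K)=-\infty$. Otherwise $F_K$ is $(k-1+h(L,K))$-connected by \ref{faces}, and the fiber is $(k-1)$-connected by \ref{obstruction}. Thus $Z$ is $k$-connected.

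Let $E$ be the $|J|$-skeleton of a model of $EW$ of finite type. The projection $E_+\wedge\Lambda\to\Lambda$ is pointwise $|J|$-connected, and $\Lambda$ is a projective cell complex of smaller dimension. So the projection has an equivariant section up to homotopy. Mapping into $Y$, we find that $Z\to\map(E,Z)$ has an equivariant left inverse up to homotopy. By Lemma \ref{descent}, $Z^{hW}\simeq\Gamma_W(Y)$ is $k$-connected.
\end{proof}

\begin{proof}[Proof of \ref{BM}]
We may assume that the range is non-negative. The cube $X^H$ is $\beta(H)$-cartesian by Goodwillie's Theorem. By \ref{filtration} it remains to see that $\Gamma_W(X^L)$ is $\beta(L)$-connected for $L\neq H$.

The cells of $\Lambda$ which appear at $V$ have dimension at most $|V/L|-1$. Induction over the free orbits of cells shows that $\Gamma_W(X^L)$ is $a_H(L)$-connected. It is $b_H^\flat(L)$-connected by \ref{flat}. Under i) or iii) it is $b_H(L)$-connected by \ref{nilp} and \ref{stable}.

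Finally, we claim that ii) implies $b_H^\flat(L)=b_H(L)$. Given $KU=J$, choose $U'\subset U$ with exactly one $L$-orbit in each $K$-orbit of $J$. Intersecting a partition of $U$ with $U'$ and using ii), we obtain
\[\kappa_L(U')-|J/K|=\kappa_L(U')-|U'/L|\leq\kappa_L(U)-|U/L|\]
Hence $b_H(L)\leq b^\flat_H(L)$.
\end{proof}

\subsection{Optimality of the range}\label{secsharp}

\begin{theorem}\label{sharp}
For every system of estimates with all $\nu^T(L)\geq1$ there is a $J$-cube $X$ which satisfies it, whose fixed points spaces $X_U^L$ are all simply connected, and with the following property. For every $H\leq G$ with $\nu(H)<\infty$, the map $\phi^H$ is not $(k+1)$-connected, where $k=\max\{\nu(H),-1\}$.
\end{theorem}

Together with condition i) of Theorem \ref{BM}, this shows that $\phi^H$ is exactly $\nu(H)$-connected when $\nu(H)\geq-1$.

\begin{proof}
It is enough to construct, for a fixed $H$, a pointed $H$-equivariant cube with these properties at $H$. Indeed, the wedge over all $H$ of the induced $G$-equivariant cubes satisfies the estimates, and as an $H$-equivariant cube it retracts onto the example for $H$.

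\emph{The cube.} Choose $L\in\cL_H$ such that $\kappa_L(U)+1-d_L(U)\leq k$ for some $U\neq\emptyset$, and choose $U$ maximal with this property. Let $T_1,\dots,T_r$ be a partition of $U$ which realizes $\kappa_L(U)$. Choose integers $n_\alpha\geq\nu^{T_\alpha}(L)$ whose sum $n$ satisfies
\[n+1-d_L(U)=k\]
Let $\mathcal F$ be the family of the subgroups of $H$ that contain no conjugate of $L$. Let $\widetilde E\mathcal F$ be a pointed $H$-CW-complex whose fixed points are contractible for the groups in $\mathcal F$, and $S^0$ for the others. Define
\[X_V=\bigvee_{\alpha=1}^r\ \bigvee_{\substack{gL\in H/L\\ gT_\alpha\subset V}}S^{n_\alpha+1}\wedge\widetilde E\mathcal F\qquad\quad(V\subset J)\]
where $H$ permutes the summands and acts on $\widetilde E\mathcal F$.

If $L'$ is not conjugate to $L$, the vertices of $X^{L'}$ are contractible. To describe $Y=X^L$, let $I=\{1,\dots,r\}\times W$, and for $i=(\alpha,w)$ put $T_i=wT_\alpha$ and $n_i=n_\alpha$. Then
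\[Y_V=\bigvee_{T_i\subset V}S^{n_i+1}\]
The cells attached at $T$ have dimension $>\nu^T(L)$, so $X$ satisfies the estimates. In the tower (\ref{tower}), extended by $S(A_0)\to\ast$, all the maps are equivalences except the one which corresponds to $L$. Thus $\phi^H$ is equivalent to $\ast\to\Gamma_W(Y)$. We need to show that $\pi_{k+1}\Gamma_W(Y)$ is non-trivial.

\emph{A tower under $Y$.} For $B\subset I$ let $Y^B$ be the wedge of the summands of $Y$ indexed by $B$. Let $U(B)=\bigcup_{i\in B}T_i$ and $n(B)=\sum_{i\in B}n_i$. Collapsing summands defines maps
\[g_B\colon Y^B\longrightarrow\holim_{B'\subsetneq B}Y^{B'}\]
At a vertex $V\not\supset U(B)$ one of the summands is missing, and $g_B$ is an equivalence. At the vertices $V\supset U(B)$ it is one and the same map. By Goodwillie's Theorem this map is $(n(B)+1)$-connected, and in particular its target is simply connected. Its homotopy fiber $C_B$ is $n(B)$-connected, and $\pi_{n(B)+1}C_B\cong\Z^{(|B|-1)!}$ by Hilton's Theorem \cite{Hil}. The homotopy fiber of $g_B$ is the cube $C_B\langle U(B)\rangle$.

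For a $W$-invariant family $\cD$ of subsets of $I$ which is closed under taking subsets, let $Y^{\cD}=\holim_{B\in\cD}Y^B$. The family of all subsets gives $Y$. If $\cD'$ is obtained from $\cD$ by adding the orbit of one set $B$, then $Y^{\cD'}\to Y^{\cD}$ is a homotopy pullback of the product of the $g_{B'}$ over this orbit.

\emph{A non-trivial class.} Let $B_0=\{1,\dots,r\}\times\{1\}$ and $C=C_{B_0}$. By \ref{cohom} we have $\cd Q_U=n-k$, so
\[\pi_{k+1}\map_\ast(Q_U,C)\cong\widetilde H^{n-k}(Q_U;\pi_{n+1}C)\]
contains an element $\xi\neq0$. The cube $C\langle U\rangle$ is obtained from $Y^{B_0}$ by iteratedly taking homotopy fibers of maps with a section. The functor $\Gamma$ preserves these, so $\xi$ has non-trivial image in $\pi_{k+1}\Gamma(Y^{B_0})$.

Let $\cD_0$ be the family of the sets which contain no translate $wB_0$, and let $\cD_1$ be obtained by adding these translates. The homotopy fiber of $Y^{\cD_1}\to Y^{\cD_0}$ is $\prod_{w\in W}C\langle wU\rangle$, which $\Gamma_W$ sends to $\map_\ast(Q_U,C)$. Hence $\xi$ defines a class in $\pi_{k+1}\Gamma_W(Y^{\cD_1})$. This class is non-trivial, as one sees by forgetting the equivariance and projecting to $Y^{B_0}$.

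\emph{Lifting the class.} We add the orbits of the remaining sets $B$ one at a time, by increasing size. Each of these orbits contains a set $B\supset B_0$, and we claim that
\begin{equation}\label{value}
n(B)+1-d_L(U(B))\geq k
\end{equation}
If $U(B)=U$ this holds because $n(B)\geq n$. If $U(B)$ is larger it follows from (\ref{cover}) and the maximality of $U$.

Lifting a map from $\Lambda\wedge S^{k+1}$ over the step given by $B$ is a $W_B$-equivariant lifting problem for $g_B$. It has an essentially unique solution at the vertices $V\not\supset U(B)$. The obstructions to extending this solution over $\Lambda_J\wedge S^{k+1}$ lie in
\[\widetilde H^{q+1}_{W_B}\big(Q_{U(B)}\wedge S^{k+1};\pi_qC_B\big)\qquad\quad q>n(B)\]
By \ref{cohom} and \ref{obstruction} these groups vanish for $q+1>d_L(U(B))+k$. By (\ref{value}) this covers all $q>n(B)$. Our class therefore lifts to a non-trivial element of $\pi_{k+1}\Gamma_W(Y)$.
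\end{proof}

\begin{ex}\label{order4}
Let $G$ be finite and $J=G$. Consider the cubes whose underlying cube is strongly cocartesian with $n$-connected edges, for $n\geq1$, and whose fixed points cubes $X^L$ consist of equivalences for $L\neq1$. Condition ii) holds, and the optimal range on $G$-fixed points is
\[\nu(G)=\min_{K\leq G}\big\{[G:K](n-1)+1-h(1,K)\big\}\]
For $G=\Z/4$ the interval $(1,G)$ is a point, so $K=G$ does not contribute and $\nu(G)=2n-2$. For $G=\Z/2\times\Z/2$ the interval consists of three points, so $h(1,G)=2$ and $\nu(G)=n-2$.
\end{ex}

\subsection{Equivariant configuration spaces}\label{secconf}

Let $G$ be a finite group acting smoothly on a manifold $M$ without boundary, and let $m_L$ be the least dimension of a component of $M^L$. The spaces $\conf(J_+\backslash U,M)$ of injective maps $J_+\backslash U\to M$ form a $J_+$-cube, where $J_+$ is $J$ with an extra fixed point and $G$ acts by conjugation.

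\begin{cor}\label{conf}
Let $H\leq G$, and suppose that $m_L\geq2$ for every $L\in\cL_H$ with $HJ^L=J$. On $H$-fixed points, the cube $\conf(J_+\backslash(-),M)$ is
\[\min_{\substack{L\leq K\text{ in }\cL_H\\ KJ^L=J}}\big\{(m_L-2)|J/K|+1-h(L,K)\big\}\]
cartesian.
\end{cor}

When $J$ is free only $L=1$ contributes, and $h(1,K)\leq\log_2|K|$. This gives the corollary of the introduction.

\begin{proof}
We start as in the proof of \cite[2.3.2]{Dot}. Forgetting the point labelled $+$ is a fiber bundle on all fixed points spaces, being a pullback of a Fadell-Neuwirth bundle \cite{FN} of $M^L$. Taking homotopy fibers over $x\in\conf(J,M)^H$, it is enough to prove the estimate for the $H$-equivariant $J$-cubes
\[X_V=M\backslash x(J\backslash V)\]
Since $x$ is injective and equivariant, $x(j)$ lies in $M^L$ exactly when $j\in J^L$. Thus $X^L_V=M^L\backslash x(J^L\backslash V)$. This cube is constant in the direction of every non-trivial $L$-orbit. It is strongly cocartesian by excision, and filling in one point is $(m_L-1)$-connected. So we may take $\nu^{\{j\}}(L)=m_L-1$ for $j\in J^L$, and $\nu^T(L)=\infty$ for every other $T$.

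Then $\kappa_L(U)=(m_L-1)|U|$ if $U\subset J^L$, and it is infinite otherwise. If $HJ^L\neq J$ we get $b_H(L)=\infty$, and condition iii) of \ref{BM} holds. For the other subgroups condition ii) holds. The minimum over $U$ is attained when $|U|=|J/K|$.
\end{proof}

\begin{rem}
For $G=J=\Z/2$ and $\dim M=m\geq2$ the range is $m-2$, which can be checked directly. A fixed point of the homotopy limit consists of a point of $M^G\times(M\backslash M^G)$ and a path in $M^2$ from it to the complement of the diagonal. So $\phi^G$ is a section of a fibration with $(m-2)$-connected fibers. For the torus this disagrees with \cite[2.3.3]{Dot}. There the path labelled $+$ is taken to lie in $M^G$, whereas equivariance only forces its midpoint to do so.
\end{rem}

\appendix
\section{Appendix}
\subsection{Connectivity of spaces of equivariant maps}

Let $W$ be a finite group. The first lemma is a standard argument on cohomological dimension, compare \cite{Wall}.

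\begin{lemma}\label{obstruction}
Let $Q$ be a finite pointed $W$-CW-complex which is free away from the basepoint, and let $e=\cd Q$. Then $\widetilde H^q_W(Q;M)=0$ for $q>e$ and every $W$-module $M$. Consequently $\map_\ast(Q,F)^{hW}$ is $(m-e)$-connected if $F$ is an $m$-connected spectrum with $W$-action, or an $m$-connected pointed $W$-space with $m\geq1$.
\end{lemma}

\begin{proof}
Let $q$ be the largest degree in which the functor $\widetilde H^q_W(Q;-)$ is non-zero. This functor is right exact and it commutes with sums, so it is non-zero on $\Z[W]$. Since $\widetilde H^q_W(Q;\Z[W])\cong\widetilde H^q(Q;\Z)$, we have $q\leq e$. For the second statement use the Postnikov tower of $F$. Its layer in degree $t>m$ contributes $\widetilde H^{t-i}_W(Q;\pi_tF)$ to $\pi_i$, and this vanishes for $i\leq m-e$.
\end{proof}

The second lemma is an unstable version of the vanishing of the Tate construction on nilpotent objects, in the sense of \cite{MNN}. We work in the homotopy category of objects with $W$-action and underlying equivalences.

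\begin{lemma}\label{descent}
Let $E$ be a finite free $W$-CW-complex of dimension at most $N\geq1$, and let $Z$ be a $k$-connected pointed $W$-space with $k\geq3N$. If the inclusion of the constant maps $Z\to\map(E,Z)$ has a left inverse, then $Z^{hW}$ is $k$-connected.
\end{lemma}

\begin{proof}
The space $A=\map(E,Z)$ is $(k-N)$-connected. Let $m=2(k-N)$, and write $\tau$ for the Postnikov section in degrees $\leq m$. Let $\mathbb A=\map(E_+,\Sigma^\infty Z)$. By the Freudenthal Theorem the maps $A\to\Omega^\infty\Sigma^\infty A$ and $A\to\Omega^\infty\mathbb A$ are $(m+1)$-connected. Hence $\tau\Sigma^\infty A\simeq\tau\mathbb A$. Using the left inverse, we can factor the truncation map as
\[\Sigma^\infty Z\longrightarrow\mathbb A\longrightarrow\tau\mathbb A\simeq\tau\Sigma^\infty A\longrightarrow\tau\Sigma^\infty Z\]
The spectrum $\mathbb A$ is a finite extension of coinduced spectra, so its norm map $\mathbb A_{hW}\to\mathbb A^{hW}$ is an equivalence. By naturality of the norm, the map $(\Sigma^\infty Z)^{hW}\to(\tau\Sigma^\infty Z)^{hW}$ factors through the $k$-connected spectrum $(\tau\Sigma^\infty Z)_{hW}$. Since $\tau Z\simeq\Omega^\infty\tau\Sigma^\infty Z$, the map $Z^{hW}\to(\tau Z)^{hW}$ is trivial on $\pi_j$ for $j\leq k$.

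It follows that the composite
\[Z^{hW}\longrightarrow\map(E,Z)^{hW}\longrightarrow\map(E,\tau Z)^{hW}\]
is trivial on $\pi_j$ for $j\leq k$. The first map has a left inverse. The second one is $(m+1-N)$-connected, and $m-N=2k-3N\geq k$. So the composite is also injective on $\pi_j$ for $j\leq k$, and these homotopy groups of $Z^{hW}$ vanish.
\end{proof}

\end{document}
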